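\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,times}

\newcommand{\e}{\varepsilon}
\newcommand{\um}{{\rm UM}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Metric Ramsey Theorem via Dense Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metric Ramsey theorem says that any $n$ points in a metric space include $n^{1-1/t}$ points that embed in an ultrametric with distortion $O(t)$. Bartal proved it deterministically, in weighted form, with distortion $8t$ for integer $t$. We give a simpler proof of this statement, valid for every real $t>1$. The construction has one rule: greedily extract the subset maximizing $\text{weight}\cdot e^{-\beta\cdot\text{radius}}$, and double $\beta$ before recursing. It needs no sequence of distance scales, no search for a light shell, and no averaging. The weight estimate is a single chain of inequalities.

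A change of parameters gives subspaces of size $n^{((D-2)/(D+2))^2}$ for every distortion $D>2$. Both constructions take $O(n^3)$ operations.
\end{abstract}

\section{Introduction}

Many problems on metric spaces become easy when the space is an ultrametric, but an embedding of the whole space into an ultrametric may require very large distortion. Metric Ramsey theory, which began with Bourgain, Figiel and Milman \cite{BFM86}, asks how much of the space can be kept if the distortion must stay small.

This paper gives a short, self-contained proof of the basic theorem of the subject, in the weighted and deterministic form of Bartal \cite[Theorem~1]{Bar21}.

\begin{itemize}
\item {\bf Metric Ramsey Theorems:}
Bartal, Linial, Mendel and Naor \cite{BLMN05} found subspaces of size $n^{1-1/t}$ with distortion $O(t\log t)$, and showed that distortion $\Omega(t)$ is necessary. Mendel and Naor \cite{MN07} reached $O(t)$ by random partitions, and Naor and Tao \cite{NT12} reached $2et$. Deterministic constructions give $8t$ \cite{Bar21} and $8t-2$ \cite{ACEFN18}.

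The simplest proofs we know are those of \cite{Bar21} and \cite{NT12}. Both fix a distance scale and must then find a thin shell of small weight at that scale. Bartal selects a center of minimal growth ratio and applies the pigeonhole principle to $t$ shells around it. He then compares this center with the center of a heaviest ball, so that the ratios telescope. Naor and Tao draw random centers at each scale, multiply the survival probabilities, shift the scales at random, and apply Jensen's inequality. None of these steps occurs below.

\item {\bf Dense Decompositions:}
We prescribe a price $\beta$ per unit of radius, and leave the radii of the clusters free. The \emph{score} of a set is its weight times $e^{-\beta\cdot\text{radius}}$. A set of maximum score automatically has a light shell, since otherwise its neighborhood would score higher. We never have to show that the clusters shrink by a given factor. Instead the price doubles from a cluster to its children, and the resulting drop in the cluster's score pays exactly for the discarded shells.

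\item {\bf A Stronger Ramsey Theorem:}
The same argument, with a different factor in place of $2$, covers every distortion $D>2$. This range was previously treated in \cite{BLMN05,NT12}. For subspaces of size $n^{1-1/t}$ we get distortion below $8t-4$. The randomized bounds of \cite{NT12} remain better.

\item {\bf Deterministic Construction:}
A set of maximum score can be found by inspecting at most $n^2$ balls, so the proof is also an efficient algorithm.
\end{itemize}

\subsection{Further Related Work}

The outer frame of our proof comes from \cite{BLMN05,Bar21}: keep a core, discard its surroundings, recurse, and join the resulting ultrametrics. An induction hypothesis of the form $w(Z)/(\cdots)^{1/t}$ is also Bartal's. His decomposition lemma underlies Mendel's short proofs of ultrametric skeleton theorems \cite{Men22,Men26}, and our Lemma~\ref{lem:dense} has the core--envelope format used in \cite{Men26}.

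For one fixed price, Lemma~\ref{lem:dense} is an extremal version of classical ball growing \cite{Awe85}. Exponential penalties on distance are also familiar from random-shift decompositions \cite{MPX13}. Penalized optimization along a geometric sequence of multipliers appears in van Handel's approach to generic chaining \cite{vH18}. What we believe to be new is the use of prices in place of scales in the metric Ramsey problem, together with the invariant \eqref{eq:claim}. No result of these papers is used in our proofs. We do not treat the scaling, local and multi-embedding theorems of \cite{Bar21}.

\subsection{Preliminaries}

All metric spaces are finite and nonempty. An \emph{ultrametric} is a metric $\rho$ with $\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}$ for all $x,y,z$.

\begin{definition}
A subspace $Y$ of $(X,d)$ is \emph{$\alpha$-ultrametric} if some ultrametric $\rho$ on $Y$ satisfies $d\le\rho\le\alpha d$ on $Y$. Equivalently, $Y$ embeds in an ultrametric with distortion at most $\alpha$.
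\end{definition}

\subsection{Metric Ramsey Theorems}

For a weight function $w:X\to(0,\infty)$ and $A\subseteq X$, write $w(A)=\sum_{x\in A}w(x)$ and $w^\psi(A)=\sum_{x\in A}w(x)^\psi$. Points of weight zero, if allowed, can be deleted at the outset.

\begin{definition}[Weighted Ramsey function \cite{BLMN05}]
$\psi_{\um}(\alpha)$ is the supremum of those $\psi\in[0,1]$ for which every weighted metric space $(X,w)$ has an $\alpha$-ultrametric subspace $Y$ with $w^\psi(Y)\ge w(X)^\psi$.
\end{definition}

\begin{theorem}\label{thm:main}
For every real $t>1$, every weighted metric space $(X,w)$ has an $8t$-ultrametric subspace $Y$ with $w^{1-1/t}(Y)\ge w(X)^{1-1/t}$. Thus
\[
\psi_{\um}(8t)\ge 1-1/t .
\]
\end{theorem}

Unit weights give $|Y|\ge|X|^{1-1/t}$.

\subsection{A Stronger Ramsey Theorem: Every Distortion Above 2}

\begin{theorem}\label{thm:all}
For every $D>2$,
\[
\psi_{\um}(D)\ge\Big(\frac{D-2}{D+2}\Big)^2 .
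\]
\end{theorem}

The right-hand side equals $1-1/t$ when $D=2(\sqrt t+\sqrt{t-1})^2$, which is less than $8t-4$.

\section{Notation}

Fix $(X,d)$ and $w$. Let $B(z,r)=\{x\in X: d(z,x)\le r\}$, and let $d(U,V)$ be the least distance between a point of $U$ and a point of $V$. The \emph{radius} of a nonempty set $A\subseteq X$ is
\[
r(A)=\min_{z\in X}\max_{x\in A}d(z,x).
\]
The center always ranges over all of $X$. Hence $r$ is monotone under inclusion, it vanishes exactly on singletons, and distances within $A$ are at most $2r(A)$.

\subsection{Joining Ultrametrics}\label{sec:join}

We use the following standard fact. \emph{Let $Y_1,\dots,Y_k\subseteq Z$ be $\alpha$-ultrametric, with $d(Y_i,Y_j)>2r(Z)/\alpha$ for $i\ne j$. Then their union is $\alpha$-ultrametric.}

Indeed, let $\rho_i$ be the ultrametric on $Y_i$. Put $\rho=\min\{\rho_i,2r(Z)\}$ within $Y_i$, and $\rho=2r(Z)$ between different sets. A triangle not contained in one $Y_i$ has two sides equal to $2r(Z)$ and a third side no longer, so $\rho$ is an ultrametric. The bounds $d\le\rho\le\alpha d$ are immediate.

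\section{Dense Decomposition}

\begin{definition}
For $\beta>0$, the \emph{score} of a nonempty set $A\subseteq X$ is
\[
s_\beta(A)=w(A)\,e^{-\beta r(A)} .
\]
A nonempty set $Z$ is \emph{$\beta$-dense} if $s_\beta(A)\le s_\beta(Z)$ for all nonempty $A\subseteq Z$.
\end{definition}

A singleton is $\beta$-dense for every $\beta$. Taking logarithms shows that a set $Z$ with $|Z|\ge2$ is $\beta$-dense exactly when $\beta$ is at most the positive number
\[
\beta(Z)=\min\Big\{\frac{\ln (w(Z)/w(A))}{r(Z)-r(A)}\ :\ \emptyset\ne A\subset Z,\ r(A)<r(Z)\Big\}.
\]

\begin{lemma}\label{lem:dense}
Let $\emptyset\neq Z\subseteq X$ and $\gamma,\delta>0$. There are a partition $Q_1,\dots,Q_k$ of $Z$ and $\gamma$-dense sets $P_i\subseteq Q_i$ such that $d(P_i,P_j)>\delta$ for $i\ne j$, and
\[
r(Q_i)\le r(P_i)+\delta,\qquad w(P_i)\ge e^{-\gamma\delta}\,w(Q_i).
\]
\end{lemma}

\begin{proof}
While points of $Z$ remain, let $P_i$ maximize $s_\gamma$ among nonempty sets of remaining points. Let $Q_i$ consist of the remaining points at distance at most $\delta$ from $P_i$, and remove $Q_i$.

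Separation holds by construction, and the radius bound is the triangle inequality. No subset of $P_i$ scores higher than $P_i$, so $P_i$ is $\gamma$-dense. Neither does $Q_i$, so $w(Q_i)\le e^{\gamma(r(Q_i)-r(P_i))}w(P_i)\le e^{\gamma\delta}w(P_i)$.
\end{proof}

\section{Metric Ramsey Theorems}\label{sec:ramsey}

\begin{thmone}
For every real $t>1$, $\ \psi_{\um}(8t)\ge 1-1/t$.
\end{thmone}

\begin{proof}
Put $\e=1/t$ and $\psi=1-\e$. We show by induction on $|Z|$ that, for every $\beta>0$, every $\beta$-dense set $Z$ has an $8t$-ultrametric subspace $Y$ with
\begin{equation}\label{eq:claim}
w^\psi(Y)\ \ge\ \frac{w(Z)}{s_{\beta/2}(Z)^{\e}} .
\end{equation}
This suffices, because $X$ is $\beta$-dense for some $\beta>0$ and $s_{\beta/2}(X)\le w(X)$.

For a singleton take $Y=Z$. Otherwise we may assume $\beta=\beta(Z)$, since the right-hand side of \eqref{eq:claim} increases with $\beta$. Apply Lemma~\ref{lem:dense} with $\gamma=2\beta$ and $\delta=\e\,r(Z)/4$. Each $P_i$ is $2\beta$-dense and $Z$ is not, so $P_i\ne Z$. Induction, with parameter $2\beta$, gives subspaces $Y_i\subseteq P_i$. Their union $Y$ is $8t$-ultrametric by Section~\ref{sec:join}, as $\delta=2r(Z)/(8t)$. Finally,
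\[
w^\psi(Y)\ \ge\ \sum_i\frac{w(P_i)}{s_\beta(P_i)^\e}
\ \ge\ \frac{\sum_i w(P_i)}{s_\beta(Z)^\e}
\ \ge\ \frac{e^{-2\beta\delta}\,w(Z)}{s_\beta(Z)^\e}
\ =\ \frac{w(Z)}{s_{\beta/2}(Z)^\e}.
\]
The four steps use, in order, the induction hypothesis, the $\beta$-density of $Z$, Lemma~\ref{lem:dense}, and $2\beta\delta=\e\beta r(Z)/2$.
\end{proof}

\subsection{A Stronger Ramsey Theorem: Every Distortion Above 2}

The proof above compared the score of $Z$ with that of $P_i$. Comparing it with the score of $Q_i$ is slightly more efficient.

\begin{thmtwo}
For every $D>2$, $\ \psi_{\um}(D)\ge\big(\frac{D-2}{D+2}\big)^2$.
\end{thmtwo}

\begin{proof}
Put
\[
\psi=\Big(\frac{D-2}{D+2}\Big)^2,\qquad \e=1-\psi=\frac{8D}{(D+2)^2},\qquad q=\frac{2D}{D-2}>1 .
\]
We show by induction that every $\beta$-dense set $Z$ has a $D$-ultrametric subspace $Y$ with $w^\psi(Y)\ge w(Z)/s_{\beta/q}(Z)^\e$. As before, this implies the theorem, singletons are trivial, and we may assume $\beta=\beta(Z)$.

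Apply Lemma~\ref{lem:dense} with $\gamma=q\beta$ and $\delta=2r(Z)/D$. The $P_i$ are $q\beta$-dense, hence proper subsets of $Z$. Induction gives $Y_i\subseteq P_i$, and their union $Y$ is $D$-ultrametric. The two inequalities of the lemma and the $\beta$-density of $Z$ give
\begin{align*}
w^\psi(Y_i)\ \ge\ w(P_i)^\psi e^{\e\beta r(P_i)}
&\ \ge\ e^{-(q\psi+\e)\beta\delta}\,w(Q_i)^\psi e^{\e\beta r(Q_i)}\\
&\ =\ e^{-(q\psi+\e)\beta\delta}\,\frac{w(Q_i)}{s_\beta(Q_i)^\e}
\ \ge\ e^{-(q\psi+\e)\beta\delta}\,\frac{w(Q_i)}{s_\beta(Z)^\e}.
\end{align*}
Since $q\psi+\e=2D/(D+2)$ and $1-1/q=(D+2)/(2D)$, we have
\[
(q\psi+\e)\,\delta=\frac{4r(Z)}{D+2}=\e\Big(1-\frac1q\Big)r(Z).
\]
Therefore $w^\psi(Y_i)\ge w(Q_i)/s_{\beta/q}(Z)^\e$. Summing over $i$ completes the induction.
\end{proof}

\section{Deterministic Construction}

Let $n=|X|$. We check that both constructions take $O(n^3)$ operations, counting arithmetic operations, comparisons and logarithms at unit cost.

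For a nonempty set $R\subseteq X$ and $\gamma>0$, consider the at most $n^2$ numbers
\[
w\big(R\cap B(z,d(z,y))\big)\,e^{-\gamma d(z,y)},\qquad z\in X,\ y\in R .
\]
Each is at most the score of the set $R\cap B(z,d(z,y))$. Conversely, the score of any nonempty $A\subseteq R$ is at most one of these numbers: take $z$ to be an optimal center for $A$, and $y$ a point of $A$ farthest from $z$. So the largest number identifies a subset of $R$ of maximum score. The same observation, with $R=Z$, shows that
\[
\beta(Z)=\min\Big\{\frac{\ln w(Z)-\ln w\big(Z\cap B(z,d(z,y))\big)}{r(Z)-d(z,y)}\ :\ z\in X,\ y\in Z,\ d(z,y)<r(Z)\Big\}.
\]

Sort the distances from each point once. Using prefix sums, one greedy step of Lemma~\ref{lem:dense} then takes $O(n^2)$ operations, and so does the computation of $r(Z)$ and $\beta(Z)$. The sets visited by the recursion are distinct, nonempty, and pairwise nested or disjoint, so there are fewer than $2n$ of them. Each greedy step produces one of these sets. The total is $O(n^3)$.

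The output $Y$ consists of the singletons at the leaves of the recursion tree. The ultrametric distance between two of them is $2r(Z)$, where $Z$ is their least common ancestor.

\end{document}
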